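\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[Admissible Jack polynomials]
{A short proof that admissible Jack polynomials at
$\beta=-(r-1)/(k+1)$ span a differential ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, Miwa and Mukhin proved that the Jack polynomials $P_\lambda$
with $\lambda_i-\lambda_{i+k}\ge r$, taken at $\beta=-(r-1)/(k+1)$, span an
ideal of the ring of symmetric polynomials, and that this ideal is preserved
by a family of operators of Dunkl type. We give a short proof from the
recursion for nonsymmetric Jack polynomials. It treats all the operators at
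once and uses no Pieri, norm or evaluation formula. For $r=2$ we also recover
the description of the ideal by a vanishing condition, without using a
character formula.
\end{abstract}
\maketitle

\section{Introduction}

Fix integers $k\ge1$ and $r\ge2$ with $\gcd(k+1,r-1)=1$. A partition
$\lambda=(\lambda_1,\dots,\lambda_n)$ is called \emph{$(k,r,n)$-admissible} if
\begin{equation}\label{adm}
\lambda_i-\lambda_{i+k}\ge r\qquad(1\le i\le n-k).
\end{equation}
For $r=2$ these partitions count the symmetric polynomials which vanish when
$k+1$ variables coincide. That space arose in the work of Feigin and
Stoyanovsky on integrable $\widehat{\mathfrak{sl}}_2$-modules \cite{FS}.

Feigin, Jimbo, Miwa and Mukhin showed that the Jack polynomials $P_\lambda$
satisfying \eqref{adm} can be specialized to $\beta=-(r-1)/(k+1)$. Their main
theorem \cite[Theorem 3.1]{FJMM} says that the span $I^{(k,r)}_n$ of these
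specializations is an ideal of $\C[x_1,\dots,x_n]^{S_n}$, preserved by all the
operators $\sum_jx_j^a\nabla_j^b$ with $a,b\ge0$, where the $\nabla_j$ are the
Dunkl operators. Their proof begins with the regularity of $P_\lambda$ for
$\lambda$ one node away from an admissible partition. It then locates the
zeros and poles of the coefficients in the Pieri formula and in two formulas
of Lassalle, and reaches the remaining operators through a series of
commutator identities.

Nonsymmetric counterparts were found later. Kasatani \cite{K}, extending
\cite{FJMM2}, introduced admissible compositions and proved that the
corresponding nonsymmetric Macdonald polynomials span a module over the double
affine Hecke algebra. He defines the module by a wheel condition, and bounds
its character from below by evaluation duality and from above by a spanning
set of the dual space. In the Jack case, Berkesch Zamaere, Griffeth and Sam
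\cite{BGS} showed that the admissible nonsymmetric polynomials are regular and
lie in the smallest nonzero submodule of the polynomial representation of the
rational Cherednik algebra. They combine the Knop--Sahi recursion with the
Etingof--Stoica classification of submodules \cite{ES} and with Dunkl's
singular polynomials \cite{D}. Building on this, Griffeth \cite{G} gave a basis
of that submodule, also in cyclotomic type.

In this paper we prove the theorem of \cite{FJMM} by checking directly that the
span of the admissible nonsymmetric Jack polynomials $E_\eta$ is a submodule.
Almost everything reduces to its stability under the transpositions $K_i$ of
adjacent variables, and this has a simple cause. If exchanging $\eta_i$ and
$\eta_{i+1}$ destroys admissibility, then the recursion specializes to
\[
E_\eta=(K_i-1)E_{s_i\eta}.
\]
Hence $K_iE_\eta=-E_\eta$, and $K_i$ does not lead out of the span. The theorem
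follows by taking $S_n$-invariants.

The only results we quote are the basic properties of $E_\eta$ for
indeterminate $\beta$, listed in Section \ref{jack}. No wheel condition,
character estimate or structure theory of Cherednik algebras is needed. The
submodule is the one studied in the papers above, and the technique of
intertwiners comes from \cite{O,KS,C}. Our regularity argument is adapted from
\cite[Lemmas 2.4, 2.5 and Proposition 2.6]{FJMM} and is given in full; see
\cite{K,DLM,FGM} for related regularity results. What we contribute is the
short route from these ideas to the theorem.

Section \ref{sec:2} recalls the nonsymmetric Jack polynomials and proves the
regularity statement. The main theorem is stated and proved in Section
\ref{sec:3}. Section \ref{sec:4} applies it to the case $r=2$.

\section{Regularity of nonsymmetric Jack polynomials}\label{sec:2}

\subsection{Jack polynomials}\label{jack}
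In this subsection $\beta$ is an indeterminate. Let $K_{ij}$ exchange the
variables $x_i$ and $x_j$. Put $K_i=K_{i,i+1}$ and
$\Sym=\frac1{n!}\sum_{\sigma\in S_n}\sigma$. The Dunkl and Cherednik operators
are
\[
\nabla_i=\partial_i+\beta\sum_{j\ne i}\frac1{x_i-x_j}(1-K_{ij}),
\qquad
\hat D_i=x_i\nabla_i+\beta\sum_{j>i}K_{ij}.
\]
Conjugation by $S_n$ permutes the $\nabla_i$ in the same way as it permutes the
$x_i$. We also use the cyclic permutation
$(\omega f)(x_1,\dots,x_n)=f(x_n,x_1,\dots,x_{n-1})$.

A \emph{composition} is an element $\eta\in\Z_{\ge0}^n$. Its weakly decreasing
and weakly increasing rearrangements are denoted by $\eta^+$ and $\eta^-$. We
write $s_i\eta$ for the result of exchanging $\eta_i$ and $\eta_{i+1}$, and put
$\phi\eta=(\eta_2,\dots,\eta_n,\eta_1+1)$.

As in the usual notation for affine permutations, we encode $\eta$ by the
integers $n\eta_i-i$ $(1\le i\le n)$, which we call the \emph{points} of
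$\eta$. They are pairwise incongruent modulo $n$. List them as
$z_1>\dots>z_n$, define the \emph{ranks} $\rho_i$ by $z_{\rho_i}=n\eta_i-i$, and
set
\begin{equation}\label{weight}
\bar\eta_i=\eta_i+(n-\rho_i)\beta .
\end{equation}
Thus the entries of $\eta$ are ranked from largest to smallest, with ties
broken from left to right.

Let $<$ be the dominance order on partitions of the same size, and let
$\sigma_\eta$ be the shortest permutation taking $\eta^+$ to $\eta$. Write
$\zeta\prec\eta$ if $\zeta^+<\eta^+$, or if $\zeta^+=\eta^+$ and
$\sigma_\zeta>\sigma_\eta$ in the Bruhat order. The Cherednik operators are
triangular:
\begin{equation}\label{triang}
\hat D_ix^\eta\in\bar\eta_ix^\eta+\Span_{\C[\beta]}\{x^\zeta\mid\zeta\prec\eta\}.
\end{equation}
The nonsymmetric Jack polynomials are their monic joint eigenvectors:
\begin{equation}\label{eigen}
\hat D_iE_\eta=\bar\eta_iE_\eta,\qquad
E_\eta\in x^\eta+\Span_{\C(\beta)}\{x^\zeta\mid\zeta\prec\eta\}.
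\end{equation}
They satisfy
\begin{align}
E_{\phi\eta}&=x_n\,\omega E_\eta,\label{raise}\\
K_iE_\eta&=E_\eta&&\text{if }\eta_i=\eta_{i+1},\label{equal}\\
E_\eta&=\Bigl(K_i+\frac{\beta}{\bar\eta_i-\bar\eta_{i+1}}\Bigr)E_{s_i\eta}
&&\text{if }\eta_i>\eta_{i+1}.\label{swap}
\end{align}
Formulas \eqref{triang}--\eqref{swap} are, in this order, Lemma 3.1,
Corollary 3.2 (with Theorem 2.1), Corollary 4.2, Lemma 2.4 and Proposition 4.3
of \cite{KS}; see also \cite{O}. In the notation of \cite{KS} we have
$\alpha=1/\beta$ and $\hat D_i=\beta(\xi_i+n-1)$.

For a partition $\lambda$, let $m_\lambda$ be the monomial symmetric polynomial
and let $P_\lambda\in m_\lambda+\Span_{\C(\beta)}\{m_\mu\mid\mu<\lambda\}$ be
the symmetric Jack polynomial. By \cite[Lemma 2.3]{KS}, $\Sym E_{\lambda^-}$ is
a multiple of $P_\lambda$. Since $\lambda^-$ is the $\prec$-smallest element of
the orbit $S_n\lambda$, comparing coefficients of $m_\lambda$ gives
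\begin{equation}\label{sym}
P_\lambda=|S_n\lambda|\cdot\Sym E_{\lambda^-}.
\end{equation}

\subsection{Admissible compositions}
Put $N=n(r-1)$. The \emph{gaps} of a composition are the differences
\[
z_a-z_{a+k}\qquad(1\le a\le n-k).
\]
We call a composition \emph{admissible} if all its gaps exceed $N$. This is
Kasatani's condition \cite{K}, written in terms of points. We call a
composition \emph{critical} if one gap equals $N-1$ and all the others exceed
$N$.

\begin{lem}\label{lem:shift}
\begin{enumerate}
\item $\phi\eta$ is admissible if and only if $\eta$ is.
\item For a partition $\lambda$, the composition $\lambda^-$ is admissible if
and only if $\lambda$ is $(k,r,n)$-admissible.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\phi$ adds $1$ to every point, which gives (i).

Let $i$ and $j$ be the positions of ranks $a$ and $a+k$ in $\lambda^-$. The
corresponding gap is $n(\lambda_a-\lambda_{a+k})+j-i$, and $|j-i|<n$. So it
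exceeds $N$ if $\lambda_a-\lambda_{a+k}\ge r$, and is less than $N$ if
$\lambda_a-\lambda_{a+k}\le r-2$. If $\lambda_a-\lambda_{a+k}=r-1>0$, then
$j<i$ because $\lambda^-$ is weakly increasing, and the gap is again less than
$N$. This gives (ii).
\end{proof}

\begin{lem}\label{lem:wall}
Let $\eta_i>\eta_{i+1}$. If $s_i\eta$ is admissible, then so is $\eta$. If
$\eta$ is admissible and $s_i\eta$ is not, then $s_i\eta$ is critical and
\begin{equation}\label{wall}
\bar\eta_i-\bar\eta_{i+1}=r-1+k\beta .
\end{equation}
\end{lem}
\begin{proof}
Put $d=\eta_i-\eta_{i+1}\ge1$. Passing from $\eta$ to $s_i\eta$ lowers the
point $z_{\rho_i}$ by $1$, raises the point $z_{\rho_{i+1}}$ by $1$, and fixes
the other points. The difference of these two points drops from $nd+1$ to
$nd-1>0$. Any other difference of two points changes by at most $1$. It is not
divisible by $n$ before or after the change, so it crosses neither $0$ nor $N$.

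Hence the points keep their order, and a gap crosses $N$ only when
$\rho_{i+1}-\rho_i=k$ and $d=r-1$. In that case exactly one gap does so, and it
drops from $N+1$ to $N-1$. Formula \eqref{wall} follows from \eqref{weight}.
\end{proof}

\subsection{Specialization of $E_\eta$}
Put
\[
\beta_0=-\frac{r-1}{k+1}.
\]

\begin{prop}\label{prop:reg}
If $\eta$ is admissible or critical, then $E_\eta$ has no pole at
$\beta=\beta_0$.
\end{prop}
\begin{proof}
Suppose that $E_\eta$ has a pole of order $p\ge1$, and let $f$ be the value of
$(\beta-\beta_0)^pE_\eta$ at $\beta_0$. Then $f\neq0$, the monomial $x^\eta$
does not occur in $f$, and $\hat D_if=\bar\eta_if$ at $\beta_0$. Let $x^\zeta$
be a $\prec$-maximal monomial of $f$. Then $\zeta\ne\eta$, and \eqref{triang}
shows that $\bar\zeta_i=\bar\eta_i$ at $\beta_0$ for all $i$.

Let $z'_a$ and $\rho'_i$ be the points and ranks of $\zeta$, and define
$\sigma\in S_n$ by $\sigma(\rho_i')=\rho_i$. By \eqref{weight} we have
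$\zeta_i-\eta_i=(\rho_i-\rho'_i)(r-1)/(k+1)$, that is,
\begin{equation}\label{res}
z'_a=z_{\sigma(a)}+Nd_a,\qquad d_a=\frac{\sigma(a)-a}{k+1}.
\end{equation}
The $d_a$ are integers because $k+1$ and $r-1$ are coprime, and $\sigma\ne1$
because $\zeta\neq\eta$. The smallest index moved by $\sigma$ has $d_a\ge1$, and
the largest has $d_a\le-1$. So the drops of the sequence $d_1,\dots,d_n$ add up
to at least $2$.

Consider a drop $h=d_a-d_{a+1}\ge1$, and put $b=\sigma(a+1)$. Then
$\sigma(a)=b+hk+(h-1)$. Therefore $z_b-z_{\sigma(a)}$ is the sum of $h$
different gaps of $\eta$, which total at least $hN-1$, and of $h-1$ positive
integers. On the other hand, $z'_a>z'_{a+1}$ and \eqref{res} give
$z_b-z_{\sigma(a)}<hN$. Thus
\[
(hN-1)+(h-1)\le z_b-z_{\sigma(a)}<hN .
\]
This forces $h=1$ and $z_b-z_{b+k}=N-1$. The last equality holds for at most
one $b$, and $b$ determines $a$. So the drops add up to at most $1$, a
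contradiction.
\end{proof}

By \eqref{sym} and Lemma \ref{lem:shift}(ii), it follows that $P_\lambda$ has no
pole at $\beta_0$ when $\lambda$ is $(k,r,n)$-admissible.

\section{The ideal $I^{(k,r)}_n$ and its stability}\label{sec:3}

\subsection{The ideal $I^{(k,r)}_n$}
From now on, polynomials and operators are taken at $\beta=\beta_0$ unless we
say otherwise. Define
\begin{align*}
I^{(k,r)}_n&=\Span_\C\{P_\lambda\mid\lambda\text{ is $(k,r,n)$-admissible}\},\\
w^{(t)}_m&=\sum_{j=1}^nx_j^{m+t-1}\nabla_j^{t-1}\qquad(t\ge2,\ m\ge-t+1).
\end{align*}
Let $\mathcal H$ be the algebra of operators on $\C[x_1,\dots,x_n]$ generated
by $S_n$, the $x_j$ and the $\nabla_j$.

\begin{thm}\label{thm:main}
Every element of $\mathcal H$ which commutes with $S_n$ preserves
$I^{(k,r)}_n$. In particular:
\begin{enumerate}
\item $I^{(k,r)}_n$ is an ideal of $\C[x_1,\dots,x_n]^{S_n}$;
\item $w^{(t)}_mI^{(k,r)}_n\subset I^{(k,r)}_n$ for all $t\ge2$ and $m\ge-t+1$.
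\end{enumerate}
\end{thm}

Statements (i) and (ii) make up \cite[Theorem 3.1]{FJMM}. The Virasoro
operators $l_m=\sum_jx_j^{m+1}\partial_j$ $(m\ge-1)$ are included, since $l_m$
agrees with $w^{(2)}_m$ on symmetric polynomials.

\subsection{Proof of Theorem \ref{thm:main}}
Proposition \ref{prop:reg} allows us to define
\[
M=\Span_\C\{E_\eta\mid\eta\text{ is an admissible composition}\}.
\]
We show that $M$ is an $\mathcal H$-module whose symmetric part is
$I^{(k,r)}_n$. Both facts come from the following alternative.

\begin{lem}\label{lem:key}
Let $\eta$ be admissible and $\eta_i>\eta_{i+1}$. Then one of the following
holds:
\begin{itemize}
\item[(a)] $s_i\eta$ is admissible, and $E_\eta=(K_i+c)E_{s_i\eta}$ for some
$c\in\C$;
\item[(b)] $K_iE_\eta=-E_\eta$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{lem:wall}, $s_i\eta$ is admissible or critical. By Proposition
\ref{prop:reg}, both Jack polynomials in the identity \eqref{swap} over
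$\C(\beta)$ are regular at $\beta_0$. Since $E_{s_i\eta}$ is monic, the scalar
$\beta/(\bar\eta_i-\bar\eta_{i+1})$ in that identity is regular too. Let $c$ be
its value at $\beta_0$. If $s_i\eta$ is admissible, we have (a). Otherwise
\eqref{wall} and the equality $r-1+k\beta_0=-\beta_0$ give $c=-1$. Then
$E_\eta=(K_i-1)E_{s_i\eta}$, which implies (b).
\end{proof}

\begin{prop}\label{prop:mod}
$\mathcal HM\subset M$.
\end{prop}
\begin{proof}
Let $\eta$ be admissible. We first check that $K_iE_\eta\in M$. If
$\eta_i=\eta_{i+1}$, this is \eqref{equal}. If $\eta_i>\eta_{i+1}$, apply Lemma
\ref{lem:key}. Case (b) is immediate, and in case (a) we have
\[
K_iE_{s_i\eta}=E_\eta-cE_{s_i\eta}\in M,\qquad
K_iE_\eta=E_{s_i\eta}+cK_iE_{s_i\eta}\in M .
\]
If $\eta_i<\eta_{i+1}$, then $s_i\eta$ is admissible by Lemma \ref{lem:wall}.
As both compositions are admissible, the proof of Lemma \ref{lem:key} gives
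case (a) with their roles exchanged, and the same formulas apply. Hence $M$ is
stable under $S_n$.

By conjugation, it remains to treat $x_n$ and $\nabla_n$. By \eqref{raise} and
Lemma \ref{lem:shift}(i),
\[
x_nM=x_n\omega M\subset M .
\]
Since $\hat D_n=x_n\nabla_n$, we have $x_n\nabla_nE_\eta=\bar\eta_nE_\eta$. If
$\eta_n=0$, then $\rho_n=n$ and $\bar\eta_n=0$, so $\nabla_nE_\eta=0$. If
$\eta_n>0$, then $\eta=\phi\zeta$ with $\zeta$ admissible, and \eqref{raise}
gives $\nabla_nE_\eta=\bar\eta_n\,\omega E_\zeta\in M$.
\end{proof}

\begin{prop}\label{prop:inv}
$M^{S_n}=I^{(k,r)}_n$.
\end{prop}
\begin{proof}
Since $M$ is stable under $S_n$, the space $M^{S_n}$ is spanned by the
polynomials $\Sym E_\eta$ with $\eta$ admissible. Suppose that
$\eta_i>\eta_{i+1}$. By Lemma \ref{lem:key}, either $\Sym E_\eta=0$, or
$\Sym E_\eta=(1+c)\Sym E_{s_i\eta}$ with $s_i\eta$ admissible. Sorting $\eta$ by
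such steps, we see that the weakly increasing admissible $\eta$ already give a
spanning set. By Lemma \ref{lem:shift}(ii), these are the $\lambda^-$ with
$\lambda$ a $(k,r,n)$-admissible partition. Now apply \eqref{sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An element of $\mathcal H$ which commutes with $S_n$ preserves $M$, and hence
preserves $M^{S_n}=I^{(k,r)}_n$. Multiplication by a symmetric polynomial is
such an element, and so is each $w^{(t)}_m$.
\end{proof}

\section{The special case $r=2$}\label{sec:4}

In this section we deduce \cite[Proposition 4.1 and Theorem 4.2]{FJMM}. We use
neither the evaluation formula for Jack polynomials nor the character formula
of \cite{FS}. Assume $n\ge k+1$, since otherwise all the conditions are empty,
and put
\[
F^{(k)}_n=\{P\in\C[x_1,\dots,x_n]^{S_n}\mid P=0\text{ on }x_1=\dots=x_{k+1}\}.
\]

\begin{prop}\label{prop:van}
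$I^{(k,r)}_n\subset F^{(k)}_n$.
\end{prop}
\begin{proof}
A $(k,r,n)$-admissible partition has at least $n-k$ nonzero parts, and so does
every partition below it in the dominance order. Thus every monomial of an
element $P\in I^{(k,r)}_n$ involves at least $n-k$ variables, and $P$ vanishes
on $x_1=\dots=x_{k+1}=0$. By Theorem \ref{thm:main}, the same is true of
$e^{ul_{-1}}P=P(x_1+u,\dots,x_n+u)$ for every $u\in\C$.
\end{proof}

The reverse inclusion for $r=2$ is a dual form of the standard spanning
argument for monomial bases, as in \cite[Section 3]{FJMM2}.

\begin{thm}
$I^{(k,2)}_n=F^{(k)}_n$.
\end{thm}
\begin{proof}
Let $0\ne P\in F^{(k)}_n$, and let $x^\lambda$ be its lexicographically largest
monomial. By symmetry, $\lambda$ is a partition. It suffices to show that
$\lambda$ is $(k,2,n)$-admissible. Indeed, Proposition \ref{prop:van} then lets
us subtract a multiple of $P_\lambda$ and conclude by induction on the
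lexicographic order.

Suppose that $\lambda_i-\lambda_{i+k}\le1$. Consider the monomials $x^\nu$ of
$P$ which become equal to $x^\lambda$ on $x_i=\dots=x_{i+k}$. Their coefficients
add up to zero. Sorting $\nu_i,\dots,\nu_{i+k}$ into weakly decreasing order
gives a monomial of $P$ with the same coefficient as $x^\nu$, and this monomial
is lexicographically at most $x^\lambda$. But $(\lambda_i,\dots,\lambda_{i+k})$
is the lexicographically smallest weakly decreasing integer sequence of its
length and sum. So the sorted monomial is $x^\lambda$. Hence all the
coefficients in question equal the nonzero coefficient of $x^\lambda$, and they
cannot add up to zero.
\end{proof}

\end{document}
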